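\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\numberwithin{equation}{section}

\newcommand \C{{\mathbb C}}
\newcommand \GL{{\mathrm {GL}}}
\newcommand \U{{\mathrm {U}}}
\newcommand \SL{{\mathrm {SL}}}
\newcommand \SSL{{\mathrm {SSL}}}
\newcommand \End{{\mathrm {End}}}
\newcommand \diag{{\mathrm {diag}}}
\newcommand \rad{{\mathfrak {r}}}
\newcommand \va{{\varepsilon}}
\newcommand \As{A^{\varepsilon\text{-sym}}}
\newcommand \sll{\SL^\va_*(2,A)}
\newcommand \ssl{\SSL^\va_*(2,A)}

\begin{document}

\title[A short comparison of Weil representations]{Weil representations of unitary groups over finite rings: a short proof of the comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


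\begin{abstract} Let $B$ be a finite ring with involution in which $2$ is a unit, equipped with a suitable additive character. Cruickshank, Guti\'errez Frez and Szechtman proved that two Weil representations attached to the unitary group $\U(2m,B)$, one built from a Heisenberg group and the other from abstract data, agree on the subgroup generated by the Bruhat elements. They also found the index of this subgroup for local $B$. We give a short and self-contained proof of their theorem. The nontrivial data axioms, and with them the normalizing constant and the identities for Gauss sums, are read off from one row of three matrix relations. The index is found by putting one block of a unitary matrix in rank normal form.
\end{abstract}

\maketitle

\section{Introduction}

The representations studied by A. Weil in \cite{W} have well-known counterparts over finite fields \cite{Wa, H, Ge} and over finite rings \cite{CMS}. There are two ways to reach them. One may rescale the intertwining operators of the Schr\"odinger representation of a Heisenberg group. Alternatively, following Guti\'errez, Pantoja and Soto-Andrade \cite{GPS}, one may write down operators for the Bruhat elements $h_t,u_s,\omega$ in terms of abstract data $(P,\chi,\gamma,\alpha,f)$ subject to a list of axioms.

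Cruickshank, Guti\'errez Frez and Szechtman \cite[Theorem 12.5]{CGS} showed that both routes lead to the same place for the unitary group $\U(2m,B)$ of a split hermitian ($\va=1$) or skew hermitian ($\va=-1$) form over a finite ring $B$, which may be noncommutative. In this paper we prove their theorem in full, as Theorem \ref{main} below, by a much shorter argument.

Let us explain where the saving comes from. The Weil representation $W$ is normalized by a quotient of two determinants. This quotient is evident for $h_t$ and $u_s$, which act by monomial matrices, but not for $\omega$, which acts by a multiple of a Fourier transform. In \cite[\S\S8--12]{CGS}, the only earlier proof known to us, the authors construct an intertwining operator for a lower triangular element and diagonalize it in order to find its determinants. From this they obtain $W(\omega)$ and formulas for Gauss sums, separately for each value of $\va$. These formulas and a completion of squares are then used to verify the axioms.

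We never compute a determinant of a nonmonomial operator. We leave the scalar in $W(\omega)$ unknown and apply $W$ to the relation
$$
u_{-\va r}\,\omega\, u_{r^{-1}}\,\omega\, u_{-\va r}=h_{-r}\,\omega .
$$
The scalar occurs twice on the left and once on the right, and \emph{row $0$ of the resulting matrix identity is precisely the hardest of the data axioms}. The other two nontrivial axioms come from the same row of two simpler relations. A single value of $r$ then identifies the scalar. This is the only step of the comparison where the two values of $\va$ are treated apart, and the identities for Gauss sums are a corollary instead of a prerequisite.

The theorem also gives, for local $B$, the index of the subgroup generated by the Bruhat elements. The skew hermitian case is due to Pantoja and Soto-Andrade \cite{PS} for division rings and to Cruickshank and Szechtman \cite{CS} for local rings (see also \cite{GLP}); it rests on the coprime lemma of \cite{PS}. The hermitian case is obtained in \cite[\S\S3--4]{CGS} from a variant of that lemma, a normalizer computation, a change of form and a lifting argument. In \S\ref{index} all cases are settled by one block matrix computation.

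Several ingredients are borrowed, although we include their proofs. The construction of $W$ in Lemma \ref{basis} and Theorem \ref{weil} is known: the basis of $\End(X)$ goes back to Ward \cite{Wa} (see also \cite{DP}), the normalization is that of \cite[\S3]{CMS}, and our presentation is close to that of Ladisch \cite[\S\S3--4]{L}. The two simpler relations are exploited in \cite[\S8, \S10]{CGS} as they are here, and the idea of extracting Gauss sums from a relation like the one displayed above is already in \cite{W}. Rank normal forms and partial Weyl elements are standard in Bruhat decompositions (see \cite{R}) and occur in \cite[\S3]{CGS} as well. What we contribute is an arrangement of these tools that makes the intermediate results of \cite{CGS} unnecessary. No result of the cited papers is used in our proofs.

\section{The unitary group and its Bruhat elements}\label{groups}

Throughout, $B$ is a ring with $1\neq 0$ and $2\in B^\times$, $*$ is an involution of $B$, and $\va\in\{1,-1\}$. On matrices over $B$, the symbol $*$ denotes the conjugate transpose. We fix $m\geq 1$, let $P=B^m$ be the column space, and put
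$$
A=M(m,B),\qquad \As=\{s\in A\,|\, s^*=-\va s\}.
$$
The module $V=P\oplus P$ carries the form
$$
h\big((p,q),(p',q')\big)=p^*q'+\va q^*p'.
$$
Its isometry group $\U=\U(2m,B)=\sll$ consists of the matrices $g=\begin{pmatrix} a&b\\ c&d\end{pmatrix}$ in $\GL(2,A)$ with
\begin{equation}\label{unitary}
a^*c\in\As,\qquad b^*d\in\As,\qquad a^*d+\va c^*b=1.
\end{equation}
We write $\ssl$ for the subgroup generated by the Bruhat elements
$$
h_t=\begin{pmatrix} t&0\\0&(t^*)^{-1}\end{pmatrix},\quad
u_s=\begin{pmatrix} 1&s\\0&1\end{pmatrix},\quad
\omega=\begin{pmatrix} 0&1\\ \va&0\end{pmatrix},\qquad t\in A^\times,\ s\in\As.
$$
Matrix multiplication gives, for $t\in A^\times$ and $r\in A^\times\cap\As$,
\begin{equation}\label{rel}
\omega^2=h_\va,\qquad \omega h_t=h_{(t^*)^{-1}}\,\omega,\qquad
u_{-\va r}\,\omega\, u_{r^{-1}}\,\omega\, u_{-\va r}=\begin{pmatrix} 0&-r\\ r^{-1}&0\end{pmatrix}=h_{-r}\,\omega.
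\end{equation}
For even $k$ we set $Q_k=\begin{pmatrix} 0&-1_{k/2}\\ 1_{k/2}&0\end{pmatrix}$, so that $Q_k^*=-Q_k=Q_k^{-1}$.

\begin{lemma}\label{cell} If the upper left block $a$ of $g\in\U$ is invertible, then $g=\omega u_s\omega^{-1}h_a u_{s'}$ for some $s,s'\in\As$.
\end{lemma}

\begin{proof} By (\ref{unitary}), $s=\va ca^{-1}=\va (a^{-1})^*(a^*c)a^{-1}$ lies in $\As$. The matrix $g'=\omega u_s\omega^{-1}h_a$ has the same first block column as $g$. Hence $(g')^{-1}g$ has first block column $\binom{1}{0}$, and (\ref{unitary}) forces it to be of the form $u_{s'}$.
\end{proof}

\section{On the index of $\ssl$ in $\sll$}\label{index}

In this section $B$ is local, and possibly infinite. A bar denotes reduction modulo the Jacobson radical $\rad$, and $D=B/\rad$. Recall that a square matrix over $B$ is invertible exactly when its reduction is. The involution is called \emph{ramified} if it induces the identity on $D$, which is then a field. If $*$ is ramified and $\va=1$, then $\overline g$ is an orthogonal matrix for every $g\in\U$, and $\Delta(g)=\det\overline g$ defines a homomorphism $\Delta:\U\to\{1,-1\}$ with
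$$
\Delta(h_t)=\Delta(u_s)=1,\qquad \Delta(\omega)=(-1)^m.
$$

\begin{theorem}\label{gen} If $\va=1$, $*$ is ramified and $m$ is even, then $\ssl=\ker\Delta$ has index $2$ in $\sll$. In all other cases $\ssl=\sll$.
\end{theorem}

\begin{proof} Let $g\in\U$ have blocks $a,b,c,d$. Passing to $h_tgh_{t'}$ replaces $a$ by $tat'$, and affects neither membership in $\ssl$ nor $\Delta(g)$, when this is defined. By Gaussian elimination over $D$ we may therefore assume that
$$
\overline a=\begin{pmatrix} 1_{m-k}&0\\0&0_k\end{pmatrix},\qquad
\overline c=\begin{pmatrix} c_1&c_2\\c_3&c_4\end{pmatrix}
$$
for some $0\leq k\leq m$. Since $\overline a^*\overline c=\begin{pmatrix} c_1&c_2\\0&0\end{pmatrix}$, the first condition in (\ref{unitary}) gives $c_2=0$. Thus columns $m-k+1,\dots,m$ of the invertible matrix $\overline g$ vanish outside of $c_4$, so $c_4$ is invertible. It follows that $\overline{a+sc}$ is block triangular with diagonal blocks $1_{m-k}$ and $\overline z c_4$ when $s=\diag(0,z)$, whence
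\begin{equation}\label{unit}
a+sc\in A^\times\quad\text{ for all } s=\diag(0,z),\ z\in\GL(k,B).
\end{equation}

If $z$ can be chosen with $z^*=-\va z$, then $u_sg$ has upper left block $a+sc$, and $g\in\ssl$ by Lemma \ref{cell}. For $\va=-1$ take $z=1_k$. For $\va=1$ take $z=Q_k$ if $k$ is even, and $z=(\theta-\theta^*)1_k$ if some $\theta\in B$ has $\theta-\theta^*\notin\rad$.

This proves the theorem unless $\va=1$ and $*$ is ramified, which we now assume. Put
$$
E=\diag(0,1_k),\qquad w_k=\begin{pmatrix} 1-E&E\\E&1-E\end{pmatrix}\in\U.
$$
As $w_k$ is a product of $k$ transpositions, $\Delta(w_k)=(-1)^k$. The upper left block of $w_kg$ is congruent to $a+Ec$ modulo $\rad$, so it is invertible by (\ref{unit}), and Lemma \ref{cell} gives $\Delta(w_kg)=1$. Hence $\Delta(g)=(-1)^k$. The case of even $k$ has been settled, so $\ker\Delta\subseteq\ssl$. Finally, $\ker\Delta$ has index $2$ because $\Delta(w_1)=-1$, and it contains all Bruhat elements if and only if $m$ is even.
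\end{proof}

\section{Basic assumptions}\label{basic}

From now on $B$ is finite, not necessarily local, and $\beta:B^+\to\C^\times$ is a character such that:

(A1) $\beta$ is primitive, that is, $\ker\beta$ contains no nonzero right ideal.

(A2) $\beta(b+\va b^*)=1$, or equivalently $\beta(b^*)=\beta(-\va b)$, for all $b\in B$.

\noindent For $x,y\in P$ and $s\in\As$ we define
$$
\chi(x,y)=\beta(2x^*y),\qquad \gamma(s,x)=\beta(-\va x^*sx)=\beta(x^*s^*x).
$$

\begin{lemma}\label{easy} The function $\chi$ is biadditive, and the character $\chi(x,\cdot)$ is nontrivial if $x\neq0$. Moreover, for all $x,y\in P$, $t\in A$ and $s,s'\in\As$,
\begin{gather}
\chi(tx,y)=\chi(x,t^*y),\qquad \chi(y,x)=\chi(x,y)^{-\va},\label{chi}\\
\gamma(s+s',x)=\gamma(s,x)\gamma(s',x),\qquad \gamma(s,tx)=\gamma(t^*st,x),\label{gam}\\
\gamma(s,x+y)=\gamma(s,x)\gamma(s,y)\chi(sy,x).\label{quad}
\end{gather}
\end{lemma}

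\begin{proof} If $x\neq 0$ then $2x^*P$ is a nonzero right ideal, so (A1) applies. The second part of (\ref{chi}) is (A2). The two cross terms in $\gamma(s,x+y)$ are equal, since (A2) gives $\beta(x^*s^*y)=\beta(-\va y^*sx)=\beta(y^*s^*x)$; this yields (\ref{quad}). The rest holds by definition.
\end{proof}

\section{The Schr\"odinger representation}

The Heisenberg group is $H=B\times V$, with product $(b,v)(b',v')=(b+b'+h(v,v'),v+v')$, and $\U$ acts on it through $V$. Let $X$ be a complex vector space with basis $(e_x)_{x\in P}$, and define operators $S_v$, $v\in V$, by
$$
S_{(p,q)}e_x=\beta(p^*q)\chi(p,x)\,e_{x+q}.
$$
For $v=(p,q)$ and $v'=(p',q')$, the operators $S_vS_{v'}$ and $S_{v+v'}$ differ by the factor $\beta(p^*q'-p'^*q)$. By (A2), this says that
\begin{equation}\label{heis}
S_vS_{v'}=\beta(h(v,v'))S_{v+v'}.
\end{equation}
So $(b,v)\mapsto\beta(b)S_v$ is a representation of $H$. It is the Schr\"odinger representation of type $\beta$, in the basis used in \cite[\S7]{CGS}. We say that $L\in\End(X)$ \emph{intertwines} $g\in\U$ if
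\begin{equation}\label{inter}
LS_v=S_{gv}L,\qquad v\in V.
\end{equation}

\begin{lemma}\label{basis} Every $g\in\U$ is intertwined by an invertible operator $L$, and all operators intertwining $g$ are scalar multiples of $L$.
\end{lemma}

\begin{proof} The $|P|$ characters $\chi(p,\cdot)$ are distinct, hence linearly independent, so the $S_{(p,0)}$ span all diagonal matrices. Multiplying by the translations $S_{(0,q)}$, we see that the $|P|^2$ operators $S_v$ span $\End(X)$ and thus form a basis of it. By (\ref{heis}), $S_v\mapsto S_{gv}$ defines an automorphism of this matrix algebra, which by the Skolem--Noether theorem is conjugation by some $L$. If $L'$ also intertwines $g$, then $L^{-1}L'$ is central, hence scalar.
\end{proof}

\section{The Weil representation}

Choose $I\subset P$ so that $P$ is the disjoint union of $\{0\}$, $I$ and $-I$. The involution $\iota:e_x\mapsto e_{-x}$ has trace $1$. Its eigenspace $X_+$ has basis $e_0$, $e_x+e_{-x}$ ($x\in I$), and its eigenspace $X_-$ has basis $e_x-e_{-x}$ ($x\in I$). For $L\in\GL(X)$ commuting with $\iota$, put
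$$
\delta(L)=\frac{\det L|_{X_+}}{\det L|_{X_-}}.
$$
Then $\delta$ is multiplicative, and $\delta(\lambda L)=\lambda\delta(L)$ for $\lambda\in\C^\times$.

For $t\in A^\times$, the operator $\pi(t):e_x\mapsto e_{tx}$ fixes $e_0$ and permutes the other basis vectors of $X_+$. It permutes those of $X_-$ in the same way, except for a sign whenever $tx\in -I$. Therefore $\delta(\pi(t))$ equals
$$
\mu(t)=(-1)^{|\{x\in I\,|\,tx\in -I\}|}.
$$
In particular, $\mu:A^\times\to\{1,-1\}$ is a homomorphism that does not depend on $I$.

\begin{theorem}\label{weil} Each $g\in\U$ is intertwined by a unique $W(g)\in\GL(X)$ that commutes with $\iota$ and has $\delta(W(g))=1$. The map $W:\U\to\GL(X)$ is a representation.
\end{theorem}

\begin{proof} Let $L$ be as in Lemma \ref{basis}. Clearly $\iota$ intertwines the central element $-1\in\U$, and hence so does $L\iota L^{-1}$. These two operators are thus proportional, and as both have trace $1$ they are equal. So $W(g)=\delta(L)^{-1}L$ is the only solution. Uniqueness gives $W(g)W(g')=W(gg')$.
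\end{proof}

The formula $W(g)=\delta(L)^{-1}L$ is the definition in \cite[Theorem 7.1]{CGS} of the Weil representation of type $\beta$ obtained from the Heisenberg group.

\begin{lemma}\label{ops} There is $\kappa\in\C^\times$ such that, for all $t\in A^\times$, $s\in\As$ and $x\in P$,
$$
W(h_t)e_x=\mu(t^*)e_{(t^*)^{-1}x},\qquad W(u_s)e_x=\gamma(s,x)e_x,\qquad W(\omega)e_x=\kappa\sum_{y\in P}\chi(x,y)e_y.
$$
\end{lemma}

\begin{proof} By (\ref{heis}), it is enough to test (\ref{inter}) on $v=(p,0)$ and $v=(0,q)$.

The operator $L=\pi((t^*)^{-1})$ satisfies $LS_{(0,q)}=S_{(0,(t^*)^{-1}q)}L$ and, by (\ref{chi}), $LS_{(p,0)}=S_{(tp,0)}L$. So it intertwines $h_t$, and $\delta(L)^{-1}=\mu(t^*)$.

The diagonal operator $L:e_x\mapsto\gamma(s,x)e_x$ commutes with $S_{(p,0)}$, and (\ref{quad}) says that $LS_{(0,q)}=S_{(sq,q)}L$. So it intertwines $u_s$. It fixes $e_0$ and multiplies both vectors $e_x\pm e_{-x}$ by $\gamma(s,x)$, whence $\delta(L)=1$.

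Finally, let $Fe_x=\sum_y\chi(x,y)e_y$. Using (\ref{chi}) in the second line, we have
\begin{align*}
FS_{(0,q)}e_x&=\sum_y\chi(q,y)\chi(x,y)e_y=S_{(q,0)}Fe_x,\\
FS_{(p,0)}e_x&=\sum_y\chi(x,y-\va p)e_y=S_{(0,\va p)}Fe_x.
\end{align*}
So $F\neq0$ intertwines $\omega$, and is proportional to $W(\omega)$ by Lemma \ref{basis}.
\end{proof}

\section{Comparison}

We recall the axioms of \cite{GPS}, in the form given to them in \cite[\S12]{CGS}. A \emph{data} for $(A,\va)$ consists of a finite left $A$-module $P$, a biadditive function $\chi:P\times P\to\C^\times$, a function $\gamma:\As\times P\to\C^\times$, a homomorphism $\alpha:A^\times\to\C^\times$ and a scalar $f\in\C^\times$ such that, for all $x,y\in P$, $t\in A^\times$, $s,s'\in\As$ and $r\in A^\times\cap\As$:
\begin{enumerate}
\item[(D1)] $\alpha(t^*t)\chi(tx,y)=\chi(x,t^*y)$;
\item[(D2)] $\chi(y,x)=\chi(x,y)^{-\va}$;
\item[(D3)] $\chi(\cdot,y)$ is trivial only if $y=0$;
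\item[(D4)] $\gamma(s+s',x)=\gamma(s,x)\gamma(s',x)$;
\item[(D5)] $\gamma(s,tx)=\gamma(t^*st,x)$;
\item[(D6)] $\gamma(r,x+y)=\gamma(r,x)\gamma(r,y)\chi(ry,x)$;
\item[(D7)] $f^2|P|=\alpha(\va)$;
\item[(D8)] $f\gamma(-\va r,x)\sum_{y\in P}\chi(x,y)\gamma(r^{-1},y)=\alpha(-r)$.
\end{enumerate}
The operators that such a data attaches to the Bruhat elements are
\begin{equation}\label{abstract}
R(h_t)e_x=\alpha(t)e_{(t^*)^{-1}x},\quad R(u_s)e_x=\gamma(s,x)e_x,\quad R(\omega)e_x=f\sum_{y\in P}\chi(x,y)e_y.
\end{equation}

\begin{theorem}[{\cite[Theorem 12.5]{CGS}}]\label{main} Let $B$ be a finite ring with involution $*$ such that $2\in B^\times$, and let $\beta$ be a character of $B^+$ satisfying (A1) and (A2). If $\va=1$, assume that $m=2n$ is even. Take $P=B^m$, $\chi$ and $\gamma$ as in \S\ref{basic}, $\alpha=\mu$, and
$$
f=\begin{cases} (-1)^{(|P|-1)/2}\,\widehat G(\beta)^{-m} & \text{ if }\va=-1,\\ |B|^{-n} & \text{ if }\va=1,\end{cases}
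\qquad\text{where }\ \widehat G(\beta)=\sum_{b\in B}\beta(b^*b).
$$
\begin{enumerate}
\item[(a)] The scalar $f$ is well defined, and $(P,\chi,\gamma,\alpha,f)$ is a data for $(A,\va)$.
\item[(b)] Exactly one representation $R$ of $\ssl$ on $X$ satisfies (\ref{abstract}), and it agrees on this group with the Weil representation $W$ obtained from the Heisenberg group.
\item[(c)] If $B$ is local, then (b) holds with $\sll$ in place of $\ssl$, unless $\va=1$ and $*$ is ramified. In that case $[\sll:\ssl]=2$.
\end{enumerate}
\end{theorem}

\begin{proof} Let $\ell:X\to\C$ be the coefficient of $e_0$. By Lemma \ref{ops},
$$
\ell\circ W(h_t)=\mu(t^*)\ell,\qquad \ell\circ W(u_s)=\ell,\qquad \ell(W(\omega)e_y)=\kappa\ \text{ for all }y\in P.
$$
Apply $W$ to the relations (\ref{rel}), evaluate the first two at $e_0$ and the third at $e_x$, and take $\ell$ of both sides. The result is
\begin{gather*}
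\kappa^2|P|=\mu(\va),\qquad \kappa\mu(t^*)=\kappa\mu(t^{-1}),\\
\kappa^2\gamma(-\va r,x)\sum_{y\in P}\chi(x,y)\gamma(r^{-1},y)=\kappa\mu(-r^*).
\end{gather*}
The second identity gives $\mu(t^*)=\mu(t)$, so $\mu(t^*t)=1$ and (D1) follows from (\ref{chi}). The first and third identities are now (D7) and (D8), with $\kappa$ in place of $f$. Axioms (D2)--(D6) are contained in Lemma \ref{easy}. Thus $(P,\chi,\gamma,\mu,\kappa)$ is a data, and by Lemma \ref{ops} its operators (\ref{abstract}) are those of $W$.

To see that $\kappa=f$, put $x=0$ in (D8):
\begin{equation}\label{gauss}
\kappa\sum_{y\in P}\gamma(r^{-1},y)=\mu(-r),\qquad r\in A^\times\cap\As.
\end{equation}
If $\va=-1$, take $r=1$. Then (\ref{gauss}) reads $\kappa\,\widehat G(\beta)^m=(-1)^{|I|}$, so $\widehat G(\beta)\neq0$ and $\kappa=f$. If $\va=1$, take $r=-Q_m$. For $y=(y_1,y_2)\in B^n\oplus B^n$, (A2) gives $\gamma(Q_m,y)=\beta(2y_1^*y_2)$. By (A1) the sum over $y_2$ vanishes unless $y_1=0$, so (\ref{gauss}) reads $\kappa|B|^n=\mu(Q_m)$. But
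$$
Q_m=\begin{pmatrix} 1&-1\\0&1\end{pmatrix}\begin{pmatrix} 1&0\\1&1\end{pmatrix}\begin{pmatrix} 1&-1\\0&1\end{pmatrix}
$$
is a product of squares in $A^\times$, because $2\in B^\times$. Hence $\mu(Q_m)=1$, and again $\kappa=f$.

This proves (a) and shows that $W$ satisfies (\ref{abstract}). A representation is determined by its values on generators, so (b) follows. Part (c) is then Theorem \ref{gen}.
\end{proof}

The identities for generalized Gauss sums in \cite[Theorems 10.1 and 11.2]{CGS} are now immediate.

\begin{cor} Under the hypotheses of Theorem \ref{main}, let $r\in A^\times\cap\As$ and $G_r=\sum_{y\in P}\beta(y^*ry)$. Then $G_r=\mu(-r)/f$ and $G_r^2=\mu(\va)|B|^m$.
\end{cor}

\begin{proof} Replace $r$ by $(r^*)^{-1}$ in (\ref{gauss}), and use (D7).
\end{proof}

\begin{note} The parity of $m$ entered the proof of (a) and (b) only in the evaluation of $\kappa$, and it can be dispensed with. Let $\va=1$ and let $m$ be arbitrary. The involution $W(\omega)$ has equal determinants $\pm1$ on $X_+$ and $X_-$, so $-1$ is an eigenvalue of even multiplicity, and its trace $\tau$ is an integer congruent to $|P|$ modulo $4$. Since $\chi(x,x)=1$ by (A2), we have $\tau=\kappa|P|$, and $\kappa^2|P|=1$ gives $\tau^2=|P|$. Thus (a) and (b) hold for all $m$ with $f=1/\tau$, where $\tau$ is the square root of $|B|^m$ that is congruent to $1$ modulo $4$.
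\end{note}

\end{document}
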